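\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{mathrsfs}

\newenvironment{items}
{\begin{enumerate}[topsep=3pt, itemsep=3pt, parsep=0pt, label=(\roman*)]}
{\end{enumerate}}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\E}{{\mathscr E}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\G}{{\mathscr G}}
\newcommand{\K}{{\mathscr K}}
\newcommand{\Q}{{\mathscr Q}}
\newcommand{\U}{{\mathscr U}}
\newcommand{\V}{{\mathscr V}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\DD}{{\mathfrak D}}
\newcommand{\MM}{{\mathfrak M}}
\newcommand{\RR}{{\mathfrak R}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\Coh}{\mathop{{\mathfrak C}{\rm oh}}\nolimits}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\Ext}{\mathop{\rm Ext}\nolimits}
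\newcommand{\Tor}{\mathop{\rm Tor}\nolimits}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\GL}{\mathop{\rm GL}\nolimits}
\newcommand{\spec}{\mathop{\rm Spec}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theorembodyfont{\upshape}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
            {\nolinebreak $\Box$ \end{trivlist}}

\title{Moduli of Semistable Sheaves Do Not Commute with Reduction Modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\maketitle

\begin{abstract}
For every prime $p$ and in every dimension at least two, we show that
the moduli space of semistable sheaves on a smooth projective variety
need not commute with reduction modulo $p$. This happens already for
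projective $8$-space over $\zz$. In the same examples, the theta
functions of \'Alvarez-C\'onsul and King do not embed the moduli space
as a scheme. We deduce both facts from a universality theorem which
realizes stacks of modules over any finitely presented ring as local
retracts of stacks of semistable vector bundles.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Moduli spaces of sheaves in characteristic $p$ are often studied by
comparing them with their counterparts in characteristic zero. For this
one wants to know that the special fibre of the relative moduli space
is the moduli space of the special fibre.

Let $k$ be the algebraic closure of $\ff_p$ and $W$ its ring of Witt
vectors. Let $X$ be a smooth projective $W$-scheme, and fix a
polarization and a Hilbert polynomial. By work of
Maruyama~\cite{Maruyama} and Langer~\cite{LangerAnn,LangerDuke}, the
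Gieseker semistable sheaves on the fibres of $X$ have a projective
moduli space $M(X)$ over $W$. The special fibre $X_k$ has its own moduli
space, and there is a comparison morphism
$$\nu:M(X_k)\longrightarrow M(X)\otimes_W k\,.$$
It is a universal homeomorphism~\cite{Alper}, and an isomorphism over
the stable locus~\cite{LangerAnn}. For vector bundles on smooth curves
it is an isomorphism everywhere~\cite{BalajiMehta}. In general, the
existence theorem says only that $M(X)$ corepresents the moduli functor
{\em uniformly}, that is, after flat base change. It leaves open whether
it does so {\em universally}, as it does in characteristic zero
(see~\cite{GLSS} for a discussion).

There is a companion problem over $k$ itself. \'Alvarez-C\'onsul and
King~\cite{ACK} map $M(X_k)$ to a moduli space of Kronecker modules,
which is also the quotient of the Grassmannian in Simpson's
construction. The coordinates of their morphism $\varphi$ are
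determinants, called theta functions. They prove that $\varphi$ is a
closed immersion in characteristic zero. In characteristic $p$ they
prove that it is injective, and an immersion on the stable locus, and
they leave the strictly semistable points open (see the introduction
to~\cite{ACK}). The same difficulty is met in~\cite{GRT}.

We answer both questions in the negative.

\paragraph{Theorem} Let $p$ be a prime, and let $d\geq2$ and $m\geq1$.
There exist a smooth projective $W$-scheme $X$ of relative dimension
$d$, and slope stable vector bundles $F_0$, $F_1$ on $X_k$ with equal
Hilbert polynomials, both of which lift to $X$, with the following
property. At the point $[F_0\oplus F_1\oplus F_1]$, the differential of
$\nu$ has a kernel of dimension at least $m$, and the differential of
$\varphi$ vanishes on this kernel. In particular, neither $\nu$ nor
$\varphi$ is a closed immersion.

If $d\geq8$, one can take $X=\pp^d_W$. If $d<8$, one can take a complete
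intersection in $\pp^8_W$.

\bigskip

The statement on $\varphi$ holds for every choice of the two twists on
which $\varphi$ depends. On projective space there are also examples of
rank three, if we allow torsion free sheaves. We do not decide what
happens on $\pp^d$ for $3\leq d\leq7$.

It is classical that invariants of a reductive group need not lift along
a surjection of algebras in characteristic $p$. The difficulty is to
make this happen for sheaves. The automorphism group of a polystable
sheaf is a product of general linear groups, and it acts on first order
deformations as on the representations of a quiver. For a quiver without
relations, all invariants do lift, by Donkin's theorem~\cite{Donkin}. So
we have to prescribe the equations of the moduli stack, to all orders,
together with the action of a non-abelian automorphism group. Murphy's
law in the form proved by Vakil~\cite{Vakil} prescribes singularities at
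stable sheaves, where the only automorphisms are scalars.

Our main tool, Theorem~\ref{universal}, is a non-commutative version of
Murphy's law. For any finitely presented ring $\Lambda$, the stack of
$\Lambda$-modules, near a direct sum of characters, is \'etale locally a
retract of a stack of semistable bundles. Universality up to retraction
was introduced by Jelisiejew~\cite{Jelisiejew}, for Hilbert schemes of
points. The idea of encoding equations by incidences goes back to von
Staudt and Mn\"ev, see~\cite{Vakil}.

In Section~\ref{sec:inv} we construct a ring whose three-dimensional
modules have invariants in characteristic $p$ which do not lift. They
come from torsion in the third cohomology of $\GL_2$ over $\zz$. We also
show that every finitely presented ring can be presented by the equation
$\partial^2=0$ on a graph with three layers.

Section~\ref{sec:open} contains the deformation theory. It gives
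conditions under which a diagram of sheaves can be recovered, in
families, from a single sheaf.

In Section~\ref{sec:univ} we realize the graph by points, threefolds and
sixfolds in projective space. A $\Lambda$-module then defines a complex
of sheaves, which we convert into a semistable bundle by taking
syzygies.

In Section~\ref{sec:mod} we pass from stacks to moduli spaces and prove
the theorem.

\subsubsection*{Glossary}

\begin{description}[topsep=3pt, itemsep=3pt, parsep=0pt,
  labelwidth=5pc, labelindent=2pc, leftmargin=7.5pc]
\item[$k$, $W$] The field $\overline\ff_p$ and its ring of Witt vectors.
\item[$\Lambda$] A finitely presented ring, not necessarily commutative.
\item[$\RR$] The stack over $W$ of $\Lambda$-modules of rank $r$.
\item[$\V$] The tautological vector bundle on $\RR$.
\item[$x$] A $k$-point of $\RR$ which is a direct sum of characters.
\item[$Z$, $Z'$] The affine schemes $\spec\Gamma(\RR,\OO)$ and
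  $\spec\Gamma(\RR_k,\OO)$.
\item[$\Coh(X)$] The stack of coherent sheaves on $X$.
\item[$\MM(X)$] The open substack of semistable sheaves with a fixed
  Hilbert polynomial.
\item[$M(X)$] The moduli space of $\MM(X)$.
\end{description}

\subsubsection*{Notation and Conventions}

A subscript $k$ or $W$ denotes base change. A {\em family }of sheaves is
a coherent sheaf which is flat over the parameter space, and $\pi$ is
the projection to the parameter space. Semistable means Gieseker
semistable. A {\em $\Lambda$-module of rank $r$ }over a scheme is a
vector bundle of rank $r$ with a linear left action of $\Lambda$. Thus
$\RR$ is the quotient by $\GL_r$ of an affine $W$-scheme of finite type.
For an abelian group $H$, we write $H[p]$ for the subgroup killed
by~$p$.

We use geometric reductivity in the following form~\cite{Seshadri}. Let
$G$ be a general linear group acting on an algebra $A$ of finite type
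over $W$ or $k$. Then $A^G$ is of finite type, the invariants of a
finite equivariant $A$-module are finite over $A^G$, and disjoint closed
invariant subsets of $\spec A$ have disjoint closed images in
$\spec A^G$. In particular:
\begin{equation}\label{sat}
\parbox{24pc}{every open neighbourhood of a closed point of
$[\spec A/G]$ contains the preimage of an open neighbourhood of its
image in $\spec A^G$.}
\end{equation}

About the moduli space we use the following
(\cite{LangerDuke}, Theorem~4.1 and its proof; see also \cite{HL},
Chapter~4). Over $W$, and likewise over $k$, the morphism
$\MM(X)\to M(X)$ has the form $[\spec A/G]\to\spec A^G$ over every affine
open subset of $M(X)$, where $G$ is a general linear group. Polystable
sheaves on $X_k$ are closed points of $\MM(X)$. The formation of $M(X)$
commutes with flat base change.

\section{Modules over finitely presented rings}\label{sec:inv}

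\subsection{Invariants which do not lift}

In this subsection $G$ is the group scheme $\GL_2$ over $\zz$. A {\em
lattice }is a $G$-module which is free of finite rank over $\zz$.

We recall some facts about the cohomology of $G$ from~\cite{Jantzen},
Chapters I.4, II.4 and II.B. It commutes with filtered colimits and flat
base change. On modules killed by a prime $q$, it agrees with the
cohomology of $G_{\ff_q}$. Modules of the form $U\otimes\zz[G]$ are
acyclic. If $U$ is a lattice and $i>0$, then $H^i(G,U)$ is a finite
group. Over a field, modules with a good filtration are acyclic, and
they are closed under tensor products. The symmetric powers of the
standard representation and of its dual have good filtrations.

\subsubsection{Torsion in degree three}

\begin{lem}\label{lattice}
For every $m\geq1$ there is a lattice $U$ such that
$\dim_{\ff_p}H^3(G,U)[p]\geq m$.
\end{lem}
\begin{pf}
By taking direct sums, we reduce to $m=1$. Let $H\subset\GL_2(\ff_p)$ be
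a subgroup of order $p$. Induction from the finite group $H$ to
$G_{\ff_p}$ is exact, so by Shapiro's lemma
$$H^3\big(G,\ff_p[G_{\ff_p}/H]\big)=H^3(H,\ff_p)\neq0\,.$$
Hence $H^3(G,T)\neq0$ for some finite submodule $T$ of
$\ff_p[G_{\ff_p}/H]$. Every finitely generated $G$-module is a quotient
of a lattice (\cite{Serre}, Proposition~3). So there is an exact
sequence $0\to U''\to U'\to T\to0$ with $U'$ and $U''$ lattices. One of
the finite groups $H^3(G,U')$ and $H^4(G,U'')$ has order divisible by
$p$. In the first case we take $U=U'$.

In the second case, let $C$ be the cokernel of the coaction
$U''\to U''\otimes\zz[G]$. The coaction is split over $\zz$, so $C$ is
torsion free, and is the union of its sublattices. As
$H^3(G,C)=H^4(G,U'')$ contains an element of order $p$, so does
$H^3(G,U)$, for some sublattice $U\subset C$.
\end{pf}

\subsubsection{A module presented by invariants}

Let $S$ be the polynomial ring over $\zz$ in the entries of a $2\times3$
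matrix $v$ and a $3\times2$ matrix $w$. Let $G$ act by
$(v,w)\mapsto(gv,wg^{-1})$. The entries of the $3\times3$ matrix $wv$
are invariant. For every prime $q$, the module $S/qS$ has a good
filtration. Since $H^i(G,S)/q$ embeds in $H^i(G,S/qS)$, and the
homogeneous pieces of $S$ are lattices, it follows that
\begin{equation}\label{acyclic}
H^i(G,S)=0\qquad\text{for $i>0$.}
\end{equation}

\begin{lem}\label{resolution}
For every lattice $U$ there is an exact sequence of $G$-equivariant
$S$-modules
$$0\longrightarrow S\otimes U\longrightarrow S^a
\stackrel{\phi}{\longrightarrow}S^b\longrightarrow N\longrightarrow0\,,$$
in which $G$ fixes the standard bases of $S^a$ and $S^b$, the entries of
$\phi$ are polynomials in the entries of $wv$, and $N$ is flat
over~$\zz$.
\end{lem}
\begin{pf}
Let $\Delta$ be the locally closed subscheme of ${\mathbb A}^9_\zz$ of
$3\times3$ matrices of rank exactly two. Let $\Omega\subset\spec S$ be
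the open subscheme where $v$ and $w$ both have rank two. The map
$(v,w)\mapsto wv$ makes $\Omega$ a $G$-torsor over $\Delta$, namely the
torsor of bases of the image of the matrix. So $\OO_\Omega\otimes U$
descends to a vector bundle $\U$ on $\Delta$.

The dual $\U^\vee$ is the restriction of a coherent sheaf on
${\mathbb A}^9_\zz$. It therefore has a presentation
$\OO_\Delta^b\to\OO_\Delta^a\to\U^\vee\to0$ by a matrix of polynomials.
Because $\U$ is locally free, the dual sequence
$0\to\U\to\OO_\Delta^a\to\OO_\Delta^b$ is exact after every base change.

Pull this sequence back to $\Omega$ and take global sections. The
complement of $\Omega$ has codimension two in $\spec S$, and also in
$\spec S/qS$ for every prime $q$. So we obtain an exact sequence
$0\to S\otimes U\to S^a\to S^b$, which stays exact modulo every $q$.
Thus its cokernel $N$ satisfies $\Tor_1^\zz(N,\ff_q)=0$.
\end{pf}

Fix $U$ as in Lemma~\ref{lattice} and $N$ as in Lemma~\ref{resolution}.
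Form the square zero extension
$$A=S\oplus N=S[t_1,\ldots,t_b]\Big/\Big(t_it_j\,,\
\sum_i\phi_{ij}t_i\Big)\,.$$
It is flat over $\zz$. The {\em origin }is the point $v=w=t=0$.

\begin{prop}\label{derivations}
There is a space of dimension at least $m$ of tangent vectors to
$\spec(A_k)^G$ at the origin which vanish on the image of $(A_W)^G$.
\end{prop}
\begin{pf}
By (\ref{acyclic}) and Lemma~\ref{resolution}, there is an $S^G$-linear
isomorphism $H^1(G,N)=H^3(G,S\otimes U)$. Since $N$ is flat, we obtain
$${\rm coker}\big((N_W)^G\to(N_k)^G\big)=H^1(G,N)[p]\otimes k
=H^3(G,S\otimes U)[p]\otimes k\,.$$
Evaluation at the origin is a split surjection $S\to\zz$ of $G$-modules.
So we get a surjection
$$\epsilon:(N_k)^G\longrightarrow H^3(G,U)[p]\otimes k\,,$$
which kills the image of $(N_W)^G$ and satisfies
$\epsilon(fn)=f(0)\epsilon(n)$ for all $f\in S^G\otimes k$. By
(\ref{acyclic}), we have $S^G\otimes k=(S_k)^G$.

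Now $(A_k)^G=(S_k)^G\oplus(N_k)^G$, and the second summand has square
zero. Hence for every linear form $\lambda$ on the target of $\epsilon$,
the map $f+n\mapsto\lambda(\epsilon(n))$ is a derivation at the origin.
These derivations form the required space.
\end{pf}

\subsubsection{The ring $\Lambda_0$}

Let $\Lambda_0$ be the ring generated by an idempotent $e$ and by
elements
$$v_i=(1-e)v_ie\,,\qquad w_i=ew_i(1-e)\,,\qquad t_j=et_je\,,$$
for $1\leq i\leq3$ and $1\leq j\leq b$, subject to $t_it_j=0$ and
$\sum_i\tilde\phi_{ij}t_i=0$. Here $\tilde\phi_{ij}$ is any
non-commutative polynomial in the nine products $w_\alpha v_\beta$ which
lifts $\phi_{ij}$.

Let $\RR$ be the stack of $\Lambda_0$-modules of rank three. The open
and closed substack where $e$ has rank one is
$$[\spec A_W/(\GL_1\times\GL_2)]\,,$$
the $v_i$ being the columns of $v$ and the $w_i$ the rows of $w$. The
diagonal scalars act trivially, so the functions on this stack are the
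$G$-invariants. The origin of the special fibre is the module
$x=\chi_0\oplus\chi_1\oplus\chi_1$, where $\chi_0(e)=1$, $\chi_1(e)=0$,
and all other generators act by zero. In the notation of the glossary,
Proposition~\ref{derivations} says:

\begin{cor}\label{model}
For $\Lambda=\Lambda_0$ and $r=3$, the differential of $Z'\to Z\otimes k$
at $x$ has a kernel of dimension at least $m$. The stack $\RR$ is flat
over $W$ near $x$.
\end{cor}

\subsection{Presentation by a layered graph}

A {\em layered graph }is a finite connected graph $\Gamma$ without
multiple edges, whose vertices are divided into three non-empty layers
$I=I_1\sqcup I_2\sqcup I_3$, such that every edge joins two consecutive
layers. We denote vertices in the three layers by $\sigma$, $\tau$ and
$\rho$, respectively.

Let $T$ be a spanning tree of $\Gamma$. Define $\Lambda(\Gamma,T)$ to be
the ring with one generator $c_{\tau\sigma}$ or $c_{\rho\tau}$ for every
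edge, subject to $c=1$ for the edges of $T$, and to
\begin{equation}\label{square}
\sum_{\tau\in I_2}c_{\rho\tau}c_{\tau\sigma}=0\qquad
\text{for all $(\sigma,\rho)\in I_1\times I_3$.}
\end{equation}
Here $c=0$ if there is no edge.

\begin{prop}\label{graph}
Every finitely presented ring $\Lambda$ is isomorphic to some
$\Lambda(\Gamma,T)$.
\end{prop}
\begin{pf}
{\em Step 1.} The ring $\Lambda$ has a finite presentation with
generators $x_1,\ldots,x_s$ and relations of two types:
\begin{items}
\item $\sum_{i\in K}x_i+\varepsilon=0$, for a set of indices $K$ and
  $\varepsilon\in\{0,1\}$,
\item $x_ix_j=x_l$, for distinct $i$, $j$, $l$.
\end{items}
Indeed, by type (i) we can introduce new generators equal to $-1$, to
the negative of a generator, and hence to a copy of a generator or a sum
of generators. By type (ii) we can introduce products. So every
non-commutative polynomial can be made a generator, and then be set to
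zero by type~(i).

{\em Step 2.} We present $\Lambda$ by finitely many equations
$b\cdot a=0$ between row vectors $b$ and column vectors $a$. Every entry
of these vectors will be $0$, $1$ or a generator, and every generator
will occur exactly once as an entry.

The entries are indexed by the {\em positions }$1,\ldots,s,\alpha,\beta$,
and entries which are not mentioned are zero. Let $a^0$ be the column
with $x_i$ in position $i$ and $1$ in position $\alpha$. A relation of
type~(i) is $b\cdot a^0=0$, where $b$ has $1$ in the positions in $K$
and $\varepsilon$ in position $\alpha$. For each relation of type~(ii),
introduce new generators $y$, $z$, $z'$, two rows $b$, $b'$ and a column
$a$, with entries
$$\begin{array}{c|ccccc}
 & i & j & l & \alpha & \beta\\\hline
b & 0 & y & 1 & 0 & 1\\
b' & 1 & 0 & 0 & z' & 1\\
a & 0 & 1 & 0 & 1 & z
\end{array}$$
The equations $b'\cdot a^0=b'\cdot a=b\cdot a=0$ say that $z'=-x_i$,
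$z=x_i$ and $y=-x_i$. Given these, $b\cdot a^0=0$ says that
$x_ix_j=x_l$.

Now add one more position, in which all rows and columns have the entry
$1$. The equations become $b\cdot a=1$.

{\em Step 3.} Let $I_1$ consist of the columns and of one vertex
$\sigma_\tau$ for every position $\tau$. Let $I_2$ consist of the
positions and of a vertex $\tau_0$. Let $I_3$ consist of the rows, of
one vertex $\rho_\tau$ for every position $\tau$, and of a vertex
$\rho_0$.

Join $\tau_0$ to all of $I_1$ and $I_3$, and join $\rho_0$ to all
positions. These edges form the tree $T$. In addition, join every
position $\tau$ to $\sigma_\tau$, to $\rho_\tau$, and to the rows and
columns whose entry in position $\tau$ is not $0$.

For the moment, impose (\ref{square}) only for the following pairs. Each
is listed with what its relation says, given the preceding ones.
$$\begin{array}{lll}
(\sigma_\tau,\rho_0) & & c_{\tau\sigma_\tau}=-1\\
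(\sigma_\tau,\rho_\tau) & & c_{\rho_\tau\tau}=1\\
(\sigma_\tau,b) & \text{if the entry $b_\tau$ is $1$} & c_{b\tau}=1\\
(a,\rho_\tau) & \text{if the entry $a_\tau$ is $1$} & c_{\tau a}=-1\\
(a,b) & \text{if $b\cdot a=1$ is an equation} &
  1+\sum_{\tau\neq\tau_0}c_{b\tau}c_{\tau a}=0
\end{array}$$
Putting $b_\tau=c_{b\tau}$ and $a_\tau=-c_{\tau a}$, we recover the
presentation of Step~2.

For each remaining pair $(\sigma,\rho)$, add a vertex $\tau$ to $I_2$,
join it to $\sigma$ and $\rho$ only, and add the edge to $\rho$ to the
tree. The new generator $c_{\tau\sigma}$ occurs only in the relation for
$(\sigma,\rho)$, which expresses it in terms of the old generators. So
the ring is unchanged, and all relations (\ref{square}) now hold.
\end{pf}

\section{Open immersions of stacks of sheaves}\label{sec:open}

In this section $X$ is a smooth projective variety over $k$, and all
stacks are over $k$. To prove that a morphism is an open immersion, we
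check that it is a monomorphism, and that it lifts along small
extensions. The same method is used to embed sheaves into graded modules
in~\cite{BCHR}, Section~3.2.

A {\em small extension }is a surjection $A'\to A$ of local Artinian
$k$-algebras, whose kernel $J$ is killed by the maximal ideal. We denote
the residue field by $\kappa$, and restriction to $\kappa$ by a
subscript $0$.

\begin{lem}\label{vanish}
Let $j\geq0$.
\begin{items}
\item Let $Q$ and $G$ be families on $X$ over a noetherian affine scheme.
  If $\Ext^i(Q_s,G_s)=0$ for $i\leq j$ and all points $s$, then
  $\Ext^i(Q,G)=0$ for $i\leq j$.
\item Let $A'\to A$ be a small extension, $Q$ a family over $A$, and $N$
  a coherent sheaf on $X_\kappa$. If $\Ext^i_{X_\kappa}(Q_0,N)=0$ for
  $i\leq j$, then $\Ext^i_{X_{A'}}(Q,N)=0$ for $i\leq j$.
\end{items}
\end{lem}
\begin{pf}
In (i), the complex $R\Hom(Q,G)$ is perfect over the base and commutes
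with base change. In (ii), we have
$R\Hom_{X_{A'}}(Q,N)=R\Hom_{X_\kappa}(Q\otimes^L_{A'}\kappa,N)$. The
complex $Q\otimes^L_{A'}\kappa$ has cohomology
$Q_0\otimes_\kappa\Tor_t^{A'}(A,\kappa)$ in degree $-t\leq0$, and the
claim follows from the spectral sequence.
\end{pf}

\subsection{Kernels and cokernels}

\begin{prop}\label{kernel}
Let $\fA$ and $\fB$ be open substacks of $\Coh(X)$, such that
$$\Ext^i(Q,G)=0\qquad\text{for $i\leq2$,}$$
whenever $Q$ and $G$ are points of $\fA$ and $\fB$ with values in the
same field. Let $\fS$ be the stack of exact sequences of families
$0\to K\to G\to Q\to0$, with $Q$ in $\fA$ and $G$ in $\fB$. Then the
morphism $\fS\to\Coh(X)$ given by $K$ is an open immersion.
\end{prop}
\begin{pf}
The stack $\fS$ is open in a relative Quot scheme over $\fB$, so it is
algebraic and locally of finite type. Given two sequences over the same
affine base, Lemma~\ref{vanish}(i) shows that
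$\Hom(G,\tilde G)=\Hom(K,\tilde G)$. So every isomorphism $K\to\tilde K$
extends uniquely to an isomorphism of sequences, and our morphism is a
monomorphism.

It remains to prove smoothness. Take a small extension, a sequence over
$A$, and a flat lift $K'$ of $K$ to $A'$. Put $N=J\otimes G_0$. By
Lemma~\ref{vanish}(ii),
$$\Ext^1_{X_{A'}}(G,N)=\Ext^1_{X_{A'}}(K,N)\,.$$
Pushing out the extension $K'$ along $J\otimes K_0\to N$, we therefore
obtain a diagram of sheaves on $X_{A'}$ with exact rows:
$$\xymatrix{
0\ar[r] & J\otimes K_0\ar[r]\ar[d] & K'\ar[r]\ar[d] & K\ar[r]\ar[d] & 0\\
0\ar[r] & N\ar[r] & G'\ar[r] & G\ar[r] & 0}$$
Multiplication by $J$ on $G'$ induces a map $J\otimes G_0\to N$. It
agrees with the identity on $J\otimes K_0$. Since $\Hom(Q_0,G_0)=0$, it
is the identity. By the local criterion for flatness, $G'$ is a flat
lift of $G$. The map $K'\to G'$ is injective over $\kappa$, so it is
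injective with flat cokernel. This lifts the sequence.
\end{pf}

\begin{rmk}\label{cases}
We will use this on $X=\pp^n$, $n\geq3$, in three cases.
\begin{items}
\item $\fB$ consists of the Cohen-Macaulay sheaves of pure dimension
  $d$, and $\fA$ of the sheaves of dimension at most $d-3$. Here the
  local Ext sheaves vanish for $i\leq2$, by depth.
\item $\fB$ consists of the sums of copies of $\OO(-\ell)$, and $\fA$ of
  the sheaves $Q$ with $H^j(Q(\ell-n-1))=0$ for $j>0$. Here the
  hypothesis holds by Serre duality.
\item $\fA$ consists of the sums of copies of $\OO(\ell)$, and $\fB$ of
  the sheaves $G$ with $H^j(G(-\ell))=0$ for $j\leq2$.
\end{items}
The sums of copies of a given line bundle form an open substack, because
$H^1(\pp^n,\OO)=0$.
\end{rmk}

The following variant is needed only for the examples of rank three.

\begin{prop}\label{cokernel}
Let $\fS$ be the stack of exact sequences of families
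$0\to K\to G\to Q\to0$ on $\pp^n$, such that on every fibre $K$ is a sum
of copies of $\OO(-\ell)$, and $\Ext^i(G,\OO(-\ell))=0$ for $i\leq2$.
Then the morphism $\fS\to\Coh(\pp^n)$ given by $Q$ is an open immersion.
\end{prop}
\begin{pf}
For two such sequences, $\Hom(G,\tilde G)=\Hom(G,\tilde Q)$, by
Lemma~\ref{vanish}(i). So the morphism is a monomorphism. Given a small
extension and a lift of $Q$, lift $K$ trivially. The obstruction to
lifting the extension class lies in $J\otimes\Ext^2(Q_0,K_0)$. This
group vanishes, because $\Ext^1(K_0,K_0)$ and $\Ext^2(G_0,K_0)$ do.
\end{pf}

\subsection{Direct sums}

Call a morphism of stacks {\em strictly \'etale }if it is representable
by schemes, separated and \'etale, and induces isomorphisms on
automorphism groups. This class contains the open immersions and is
stable under composition and base change. Call a finite collection of
sheaves $(G_u)$ {\em orthogonal }if
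$\Hom(G_u,G_{u'})=\Ext^1(G_u,G_{u'})=0$ for $u\neq u'$. This is an open
condition in families.

\begin{prop}\label{sum}
The direct sum is a strictly \'etale morphism from the stack of
orthogonal collections, with a given index set, to $\Coh(X)$.
\end{prop}
\begin{pf}
The endomorphisms of a family $G$ are represented by a scheme which is
affine over the base. The decompositions of $G$ are the complete systems
of orthogonal idempotents, so they too are represented by a relatively
affine scheme. The fibre of our morphism is open in this scheme. The
vanishing of $\Hom$ gives the claim about automorphisms.

Let $G'$ be a lift of $\bigoplus G_u$ along a small extension. It is an
extension of $\bigoplus G_u$ by $\bigoplus J\otimes G_{u,0}$. By
Lemma~\ref{vanish}(ii), we have
$\Ext^i_{X_{A'}}(G_u,J\otimes G_{u',0})=0$ for $u\neq u'$ and $i\leq1$.
So the decomposition lifts to $G'$, and it lifts uniquely.
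\end{pf}

\subsection{Restriction to a hypersurface}

\begin{prop}\label{restrict}
Let $\dim X\geq3$, and let $\fB$ be a quasi-compact open substack of the
stack of vector bundles on $X$. For $\ell\gg0$ and every smooth divisor
$D\in|\OO_X(\ell)|$, restriction is an open immersion $\fB\to\Coh(D)$.
\end{prop}
\begin{pf}
By Serre duality and Serre vanishing, for $\ell\gg0$ we have
$\Ext^i(F,\tilde F(-\ell))=0$ for $i\leq2$ and all $F$, $\tilde F$ in
$\fB$. Hence restriction is fully faithful on families. Moreover,
$\Ext^i(F,F)\to\Ext^i_D(F|_D,F|_D)$ is bijective for $i=1$ and injective
for $i=2$. So the morphism is an \'etale monomorphism.
\end{pf}

\section{From modules to semistable bundles}\label{sec:univ}

Fix a finitely presented ring $\Lambda$ and an integer $r\geq1$. Let $x$
be a $k$-point of $\RR$ of the form
$$\V_x=\bigoplus_iV_i\,,$$
where $\Lambda$ acts on $V_i\neq0$ through a ring homomorphism
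$\chi_i:\Lambda\to k$, and the $\chi_i$ are distinct. As $x$ is
semisimple, it is a closed point. We have $\Aut(x)=\prod\GL(V_i)$. The
words {\em near $x$ }mean over an open neighbourhood of $x$ in $\RR$,
which we shrink without comment.

\begin{defn}
Let $X$ be smooth and projective over $W$, and let $\F$ be a family of
sheaves on $X$, defined near $x$. We call $\F$ {\em retractive }if there
are an open neighbourhood $\RR^\circ$ of $x$, a stack $\DD$ over $k$,
and morphisms
$$\xymatrix{
\RR^\circ_k\ar[r]^-s & \DD\ar[r]^-\beta\ar[d]_\alpha & \Coh(X_k)\\
& \RR_k &}$$
such that $\beta$ is strictly \'etale, $\beta s$ classifies $\F_k$, and
$\alpha s$ is isomorphic to the inclusion.
\end{defn}

The family is required to exist over $W$, but the retraction $\alpha$
only over $k$. We will prove the following.

\begin{thm}\label{universal}
Let $d\geq2$. There are a smooth projective $W$-scheme $X$ of relative
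dimension $d$ and a retractive family $\F$ of semistable vector bundles
on $X$, such that
$$\F_x=\bigoplus_iF_i\otimes V_i\,,$$
where the $F_i$ are slope stable and have equal Hilbert polynomials. For
$d\geq8$, we can take $X=\pp^d_W$. For $d<8$, we can take a complete
intersection in $\pp^8_W$.
\end{thm}

Until the last step of the proof, we work on $\pp^n_W$ with $n\geq8$.

\subsection{Linear families}

Call a vector bundle on a neighbourhood of $x$ {\em tautological }if,
near $x$, it is a direct summand of some $\V^{\oplus c}$.

\begin{lem}\label{taut}
Every $\Aut(x)$-equivariant map between the fibres at $x$ of two
tautological bundles extends to a map of bundles near $x$. The kernel of
a surjection of tautological bundles is tautological.
\end{lem}
\begin{pf}
The $V_i$ are pairwise non-isomorphic simple representations of
$\Aut(x)$. So the equivariant endomorphisms of $\V_x$ form the ring
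$\prod_ik$. By the Chinese remainder theorem, $\Lambda\otimes W$ maps
onto this ring, and $\Lambda\otimes W$ acts on $\V$. This proves the
first claim for sums of copies of $\V$, and hence for their summands.

The fibre of a tautological bundle is a semisimple representation of
$\Aut(x)$. So a surjection $f$ of tautological bundles has an
equivariant splitting at $x$, which extends to a map $g$ near $x$. Then
$fg$ is invertible near $x$, so $f$ splits there.
\end{pf}

Call a family $\K$ on $\pp^n$, defined near $x$, {\em linear }if
$\pi_\ast\K(\ell)$ is tautological for all $\ell\gg0$. If $G$ is a
$W$-flat coherent sheaf on $\pp^n_W$, then $G\otimes\V$ is linear. By
Lemma~\ref{taut}, the kernel of a surjection of linear families is
linear. Finally, if $\K$ is linear, then for all $\ell\gg0$ and all
sufficiently large $c$ there is, near $x$, a surjection
\begin{equation}\label{cover}
\OO(-\ell)^{\oplus c}\otimes\V\longrightarrow\K\,.
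\end{equation}

\begin{lem}\label{transfer}
Let $0\to\K\to\G\to\Q\to0$ be an exact sequence of families near $x$. If
its fibre at $x$ is as in Proposition~\ref{kernel}, and $\G$ or $\Q$ is
retractive, then so is $\K$. If its fibre at $x$ is as in
Proposition~\ref{cokernel}, and $\G$ is retractive, then so is $\Q$.
\end{lem}
\begin{pf}
Pull $\DD$ back to the stack of sequences $\fS$, and compose with the
open immersion of $\fS$ into $\Coh(\pp^n_k)$.
\end{pf}

\subsection{The configuration}

By Proposition~\ref{graph}, we may assume that
$\Lambda=\Lambda(\Gamma,T)$. Let $\Gamma^+$ be obtained from $\Gamma$ by
adding a vertex $\ast$ to the first layer and joining it to all of
$I_2$.

\begin{lem}\label{config}
There are $W$-flat closed subschemes $Y_u\subset\pp^n_W$, indexed by the
vertices of $\Gamma^+$, with the following properties.
\begin{items}
\item In the first and second layer, $Y_u$ is a complete intersection of
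  relative dimension $6$ and $3$, respectively. In the third layer, it
  is a $W$-point.
\item We have $Y_\rho\subset Y_\tau$ and $Y_\tau\subset Y_\sigma$
  whenever the two vertices are joined.
\item If $\rho$ and $\tau$ are not joined, then $Y_{\rho,k}$ does not
  lie on $Y_{\tau,k}$. If $\tau$ and $\sigma$ are not joined, then
  $\dim(Y_{\tau,k}\cap Y_{\sigma,k})\leq1$.
\item On the special fibre, the points are distinct, any two of the
  threefolds have finite intersection, and any two of the sixfolds meet
  in dimension at most~$4$.
\end{items}
\end{lem}
\begin{pf}
Choose $W$-points with distinct reductions. Then choose the threefolds,
and then the sixfolds, one at a time, as follows. Let $B$ be the union
of the subschemes which $Y_u$ must contain by (ii). For $\ell\gg0$, the
forms of degree $\ell$ over $W$ which vanish on $B$ generate its ideal
sheaf. Their reductions form a linear system with base locus $B_k$. For
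any given closed subset $C\subset\pp^n_k$, the intersection of
$C\smallsetminus B_k$ with $j$ general members has dimension at most
$\dim C-j$, and is empty if this number is negative.

Take $j=n-3\geq5$ for a threefold, where $B_k$ is finite. Take
$j=n-6\geq2$ for a sixfold, where $B_k$ is a union of some of the
threefolds. Apply the estimate to $C=\pp^n_k$ and to the special fibres
of all subschemes already chosen. We find that the $j$ forms are a
regular sequence on $\pp^n_k$, and that (iii) and (iv) hold. Lifts of
these forms which vanish on $B$ define a flat complete
intersection~$Y_u$.
\end{pf}

\begin{prop}\label{core}
There is a linear retractive family on $\pp^n_W$.
\end{prop}
\begin{pf}
{\em The family.} For $j=1,2,3$, put
$\G_j=\bigoplus_{u\in I_j}\OO_{Y_u}\otimes\V$. Define
$$\G_1\stackrel{\partial}{\longrightarrow}\G_2
\stackrel{\partial}{\longrightarrow}\G_3$$
by letting the component along an edge be the restriction of functions,
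tensored with the action on $\V$ of the generator $c$ of that edge. By
(\ref{square}), we have $\partial^2=0$. The second map is surjective,
because the points are disjoint and every $\rho\in I_3$ lies on an edge
of $T$. Its kernel $\K_2$ is therefore a linear family.

As $Y_\ast$ contains all $Y_\tau$, a surjection (\ref{cover}) onto
$\K_2$ factors through
$\G_\ast=\OO_{Y_\ast}(-\ell)^{\oplus c}\otimes\V$. We define
$$\K_1=\ker\big(\G_1\oplus\G_\ast\longrightarrow\K_2\big)\,.$$
This is again a linear family.

{\em The morphism $\beta$.} Let $\fS$ be the stack over $k$ of exact
sequences of families
$$0\longrightarrow K\longrightarrow G_1\longrightarrow G_2
\longrightarrow G_3\longrightarrow0\,,$$
in which the fibres of $G_1$, $G_2$ and $G_3$ are Cohen-Macaulay of pure
dimension $6$, $3$ and $0$. Apply Proposition~\ref{kernel} twice, in the
case of Remark~\ref{cases}(i): first to $G_2\to G_3$, and then to the
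surjection of $G_1$ onto its kernel. We see that $K$ defines an open
immersion $\fS\to\Coh(\pp^n_k)$.

Let $\DD'$ parametrize such a sequence together with decompositions of
$G_1$, $G_2$ and $G_3$ into orthogonal collections $(G_u)$, indexed by
the three layers of $\Gamma^+$. By Proposition~\ref{sum}, the morphism
$\DD'\to\fS$ is strictly \'etale. Let $\DD\subset\DD'$ be the open
substack on whose fibres the following hold, for all vertices and edges
of $\Gamma$:
\begin{items}
\item $H^1(G_u)=0$ and $\dim H^0(G_u)=r$,
\item $\Hom(G_\sigma,G_\tau)=0$ and $\Hom(G_\tau,G_\rho)=0$ whenever the
  two vertices are not joined,
\item along every edge of $T$, the differential induces an isomorphism
  on $H^0$.
\end{items}
Let $\beta:\DD\to\Coh(\pp^n_k)$ be given by $K$. It is strictly
\'etale.

{\em The morphism $\alpha$.} On $\DD$, the sheaves $\pi_\ast G_u$, for
$u\in I$, are vector bundles of rank $r$ which commute with base change,
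by (i). By (iii), the edges of the spanning tree identify all of them
with a single bundle. Every edge of $\Gamma$ then defines an
endomorphism of this bundle, which is the identity for the edges of $T$.
By (ii) and Lemma~\ref{vanish}(i), the components of the differentials
between vertices of $\Gamma$ which are not joined are zero. So the
vanishing of the composite $G_\sigma\to G_2\to G_\rho$ gives the
relation (\ref{square}). We obtain a $\Lambda$-module of rank $r$ over
$\DD$, that is, a morphism $\alpha:\DD\to\RR_k$.

{\em The morphism $s$.} We claim that on the special fibre, the sequence
$$0\longrightarrow\K_1\longrightarrow\G_1\oplus\G_\ast\longrightarrow
\G_2\longrightarrow\G_3\longrightarrow0$$
with its given decompositions lies in $\DD$. All $Y_{u,k}$ are
Cohen-Macaulay. So $\Ext^i(\OO_{Y_{u,k}}(j),\OO_{Y_{u',k}})$ vanishes,
for every twist $j$, if $i$ is less than the codimension of
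$Y_{u,k}\cap Y_{u',k}$ in $Y_{u',k}$. Thus Lemma~\ref{config}(iv) gives
orthogonality, and Lemma~\ref{config}(iii) gives condition~(ii). A point,
or a complete intersection of dimension at least two, has $H^0(\OO)=k$
and $H^1(\OO)=0$. This gives conditions (i) and (iii), and defines $s$.
It also shows that $\alpha s$ classifies the module $\V$.
\end{pf}

\subsection{Stability}

\begin{lem}\label{stable}
Let $E$ be a vector bundle of rank $e>n$ on $\pp^n_k$. For $\ell\gg0$,
a general map $E\to\OO(\ell)$ is surjective, and its kernel is slope
stable.
\end{lem}
\begin{pf}
A general map is surjective, because $E^\vee(\ell)$ is globally
generated and $e>n$.

Fix a smooth connected curve $C\subset\pp^n_k$ of genus at least two. It
carries stable bundles of every rank and determinant. Choose a stable
bundle $B$ of rank $e-1$ and determinant $(\det E)(-\ell)|_C$. The slope
of $B$ tends to $-\infty$ as $\ell$ grows. So for $\ell\gg0$ and every
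point $c\in C$,
$$H^1\big(C,B^\vee\otimes E|_C(-c)\big)^\vee
=\Hom\big(E|_C(-c),B\otimes\omega_C\big)=0\,.$$
Hence $B^\vee\otimes E|_C$ is globally generated. The non-injective maps
$k^{e-1}\to k^e$ have codimension two, so a general map $B\to E|_C$ is
injective on all fibres. Its cokernel is $\OO_C(\ell)$, by the choice of
determinant.

For $\ell\gg0$, every map $E|_C\to\OO_C(\ell)$ extends to $\pp^n_k$.
Since stability is open, the kernel $F$ of a general map
$E\to\OO(\ell)$ is stable on $C$. It is then also stable on a general
translate of $C$ under $\GL_{n+1}$.

Let $0\neq F'\subsetneq F$ be saturated. Then $F/F'$ is locally free
outside a set of codimension two, which a general translate of $C$
avoids. Restricting to such a translate, we see that $F'$ has smaller
slope than $F$.
\end{pf}

\subsubsection{Proof of Theorem~\ref{universal}}

Let $n=\max(d,8)$. Start with the family $\K^{(0)}=\K_1$ of
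Proposition~\ref{core}. Using (\ref{cover}), define successively
$$\K^{(j+1)}=\ker\big(\OO(-\ell_j)^{\oplus c_j}\otimes\V
\longrightarrow\K^{(j)}\big)\,,\qquad\ell_j\gg0\,.$$
All these families are linear. They are retractive, by
Lemma~\ref{transfer} and Remark~\ref{cases}(ii). By the syzygy theorem,
$\K^{(n)}$ is locally free near $x$. So $\E=\K^{(n+1)}$ is a subbundle
of $\OO(-\ell_n)^{\oplus c_n}\otimes\V$.

At $x$, every map in the construction is $\Aut(x)$-equivariant, and
hence of the form $\bigoplus f_i\otimes{\rm id}_{V_i}$. Therefore
\begin{equation}\label{Ex}
\E_x=\bigoplus_iE_i\otimes V_i\,.
\end{equation}
Each $E_i$ has a finite right resolution whose terms do not depend on
$i$. So the $E_i$ have the same Hilbert polynomial. By enlarging $c_n$,
we make their rank $e$ greater than $n$.

Take $\ell\gg0$, and choose surjections $E_i\to\OO(\ell)$ with slope
stable kernels $F_i$, by Lemma~\ref{stable}. As $E_i$ is a subbundle of
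$\OO(-\ell_n)^{\oplus c_n}$ and $\ell\gg0$, they extend to this larger
bundle. Applying Lemma~\ref{taut} to the coefficient of each monomial,
we extend their sum to a map
$\OO(-\ell_n)^{\oplus c_n}\otimes\V\to\OO(\ell)\otimes\V$ near $x$. Its
restriction to $\E$ is surjective near $x$. Put
$$\F=\ker\big(\E\longrightarrow\OO(\ell)\otimes\V\big)\,.$$
This family of vector bundles is retractive, by Lemma~\ref{transfer} and
Remark~\ref{cases}(iii). Its fibre at $x$ is the polystable bundle
$\bigoplus F_i\otimes V_i$, so it is semistable near $x$. This proves
the theorem for $d\geq8$.

To lower the dimension, we cut by hypersurfaces, one at a time. Suppose
the theorem holds for a complete intersection $X$ of relative dimension
at least three. The slope stable bundles $F_i$ stay slope stable on a
general hypersurface section of $X_k$ of large degree (\cite{MR}; see
also \cite{LangerAnn}, Theorem~5.2). This section is smooth, and lifting
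its equation gives a smooth $W$-scheme $X'\subset X$. Let $\fB$ be a
quasi-compact open neighbourhood of $\F_x$ in the stack of vector
bundles on $X_k$, chosen before the degree. Replace $\DD$ by
$\beta^{-1}(\fB)$, and compose $\beta$ with the open immersion of
Proposition~\ref{restrict}. This shows that $\F|_{X'}$ is retractive,
and finishes the proof. $\Box$

\subsubsection{Sheaves of small rank}

\begin{prop}\label{small}
On $\pp^n_W$, $n\geq8$, there is a retractive family of semistable
sheaves of rank $r$, whose fibre at $x$ is $\bigoplus F_i\otimes V_i$,
with the $F_i$ torsion free of rank one and of equal Hilbert polynomial.
\end{prop}
\begin{pf}
Start from the linear retractive family $\E$ of (\ref{Ex}). For
$\ell\gg0$, a general map $\OO(-\ell)^{\oplus(e-1)}\to E_i$ drops rank
only in codimension two. So it is injective, and its cokernel $F_i$ is
torsion free of rank one, hence stable. By Lemma~\ref{taut}, the sum of
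these maps extends to $\OO(-\ell)^{\oplus(e-1)}\otimes\V\to\E$. Near $x$
this map is injective on fibres, so its cokernel is flat. It is
retractive by Lemma~\ref{transfer}.
\end{pf}

\section{Moduli spaces}\label{sec:mod}

\subsection{Descending the retraction}

We need Luna's fundamental lemma~\cite{Luna} for schemes in
characteristic $p$ which may not be reduced. A more general version is
proved in~\cite{AHR}. We include the short proof of our case.

\begin{lem}\label{luna}
Let $G=\GL_N$ act on a $k$-algebra $A$ of finite type. Let
$D\to\spec A$ be equivariant, \'etale, separated and of finite type. Let
$z\in D(k)$ be a point whose image $y$ has a closed orbit, and suppose
that $G_z=G_y$. Then $z$ has an invariant affine neighbourhood $\spec B$
such that $\spec B^G\to\spec A^G$ is \'etale at the image of $z$.
\end{lem}
\begin{pf}
The integral closure of $A$ in $\Gamma(D,\OO)$ is a filtered union of
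$G$-stable finite $A$-algebras. By Zariski's main theorem, $D$ is open
in $\spec C$, for one such algebra $C$. The orbits in $\spec C$ which
lie over $Gy$ all have the same dimension, so they are closed. Hence
there is $f\in C^G$ which vanishes on the complement of $D$, but not at
$z$. Put $B=C_f$.

Let $H$ be the henselization of $A^G$ at the image of $y$. It is flat
over $A^G$, so tensoring with $H$ commutes with invariants. As $C^G$ is
finite over $A^G$, the ring $C^G\otimes H$ is a product of henselian
local rings. Let $C_1$ be the direct factor of $C\otimes H$ which
belongs to the image of $z$. The element $f$ is a unit in $C_1$, so
$C_1$ is finite \'etale over $A\otimes H$.

The points of $\spec C_1$ over $y$ have closed orbits, and have the same
image as $z$ in $\spec C^G$. So they lie in $Gz$. Since $G_z=G_y$, the
only such point is $z$. The scheme $\spec(A\otimes H)$ is connected,
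because its idempotents are invariant and $H$ is local. Therefore $C_1$
has degree one, and $C_1=A\otimes H$. Taking invariants, we find that
$A^G\to B^G$ induces an isomorphism of henselizations.
\end{pf}

Let $\F$ be a retractive family of semistable sheaves on $X$, with
polystable fibre at $x$. By (\ref{sat}), it induces the horizontal arrows
in the commutative diagram
\begin{equation}\label{diagram}
\vcenter{\xymatrix{
Z'\ar[r]^-{\psi}\ar[d] & M(X_k)\ar[d]^\nu\\
Z\otimes k\ar[r] & M(X)\otimes k}}
\end{equation}
which are defined on neighbourhoods of the image of $x$. The lower arrow
exists because $\F$ is defined over $W$.

\begin{prop}\label{injective}
The differential of $\psi$ at $x$ is injective.
\end{prop}
\begin{pf}
Let $\spec A^G$ be an affine neighbourhood of $[\F_x]$ in $M(X_k)$, with
preimage $[\spec A/G]$ in $\MM(X_k)$. After replacing $\DD$ by a
quasi-compact neighbourhood of $s(x)$, we have $\DD=[D/G]$, where
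$D\to\spec A$ is as in Lemma~\ref{luna}. Indeed, $\beta$ is strictly
\'etale, and the orbit of the polystable sheaf $\F_x$ is closed. So we
may shrink further to $\DD=[\spec B/G]$, where $\spec B^G\to M(X_k)$ is
\'etale at the image of $s(x)$.

By (\ref{sat}), we may assume that $\RR_k^\circ$ is the locus where a
function $h\in\Gamma(\RR_k,\OO)$ is invertible. Then $\alpha$ and $s$
induce ring maps
$$\Gamma(\RR_k,\OO)\longrightarrow B^G\longrightarrow
\Gamma(\RR_k,\OO)_h\,,$$
whose composition is the localization. Hence $Z'\to\spec B^G$ is
injective on tangent spaces at $x$. The morphism $\psi$ is its
composition with $\spec B^G\to M(X_k)$.
\end{pf}

\subsection{Failure of base change}

\begin{thm}\label{main}
Let $d\geq2$ and $m\geq1$. Apply Theorem~\ref{universal} to the ring
$\Lambda_0$ and the point $x$ of Corollary~\ref{model}. Then the
differential of
$$\nu:M(X_k)\longrightarrow M(X)\otimes k$$
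at $[F_0\oplus F_1\oplus F_1]$ has a kernel of dimension at least $m$.
The bundles $F_0$ and $F_1$ lift to $X$.
\end{thm}
\begin{pf}
By Corollary~\ref{model}, the left vertical arrow of (\ref{diagram})
kills a space of tangent vectors of dimension at least $m$. By
Proposition~\ref{injective}, this space injects into the tangent space
of $M(X_k)$. Its image is killed by $d\nu$, because (\ref{diagram})
commutes.

The origin is a $W$-point of $\RR$ which lifts $x$, and the diagonal
torus of $\GL_1\times\GL_2$ acts on the fibre of $\F$ over it. The three
weight spaces are vector bundles on $X$ which lift $F_0$, $F_1$
and~$F_1$.
\end{pf}

\begin{cor}
For every $n\geq8$ and every prime $p$, there is a Hilbert polynomial of
rank three for which
$$M(\pp^n_{\ff_p})\longrightarrow M(\pp^n_\zz)\otimes\ff_p$$
is not a closed immersion. In particular, $M(\pp^n_\zz)$ does not
corepresent the moduli functor universally.
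\end{cor}
\begin{pf}
Over $W$, repeat the proof of Theorem~\ref{main} with the family of
Proposition~\ref{small}. The statement over $\zz$ follows, because
$\zz\to W$ and $\ff_p\to k$ are flat.
\end{pf}

\begin{rmk}
The failure cannot be repaired by discarding the $p$-torsion of the
moduli stack. Let $\MM^{\rm fl}\subset\MM(X)$ be the scheme-theoretic
closure of the generic fibre. By Corollary~\ref{model}, the stack $\RR$
is flat near $x$, so $\F$ defines a morphism to $\MM^{\rm fl}$. Thus we
have a diagram like (\ref{diagram}) for the quotients of $\MM^{\rm fl}$
and $\MM^{\rm fl}_k$. Its upper arrow is injective on tangent spaces,
because $\psi$ factors through it. So Theorem~\ref{main} holds for
$\MM^{\rm fl}$ as well.
\end{rmk}

\subsection{Theta functions}

We recall the morphism of \'Alvarez-C\'onsul and King~\cite{ACK}. Let
$P$ be the Hilbert polynomial, and let $b\gg a\gg0$. In particular, all
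semistable sheaves with Hilbert polynomial $P$ are $a$-regular. Sending
$F$ to the Kronecker module
$$H^0(F(a))\otimes H^0(\OO(b-a))\longrightarrow H^0(F(b))$$
defines a morphism $\varphi_{a,b}$ from $M(X_k)$ to the moduli space of
semistable Kronecker modules. The homogeneous coordinate ring of the
target is spanned by determinantal semi-invariants, in every
characteristic~\cite{DW}. Their pullbacks are the {\em theta functions}
$$\theta_\delta(F)=\det\Hom(\delta,F)\,,\qquad
\delta:\OO(-b)^{\oplus u_1}\longrightarrow\OO(-a)^{\oplus u_0}\,,$$
where $u_0P(a)=u_1P(b)$.

\begin{thm}\label{theta}
In the situation of Theorem~\ref{main}, the differential of
$\varphi_{a,b}$ at $[F_0\oplus F_1\oplus F_1]$ vanishes on the kernel of
$d\nu$, for all $a$ and $b$ for which $\varphi_{a,b}$ is defined. Hence
no $\varphi_{a,b}$ is a closed immersion, and no collection of these
theta functions embeds $M(X_k)$ in a projective space.
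\end{thm}
\begin{pf}
Put $F=F_0\oplus F_1\oplus F_1$. A product of theta functions is a theta
function, by taking the direct sum of the maps $\delta$. So it suffices
to prove that the kernel of $d\nu$ kills every quotient
$\theta_\delta/\theta_{\delta'}$, where $\delta$ and $\delta'$ have the
same size and $\theta_{\delta'}(F)\neq0$.

The entries of $\delta$ and $\delta'$ are sections of
$\OO_{X_k}(b-a)$. They lift to $X$, because $X$ is a complete
intersection of relative dimension at least two. Consider the open
substack of $\MM(X)$ on which the sheaves are $a$-regular and the lift
of $\delta'$ has non-zero determinant. It contains the closed point $F$,
and the quotient of the two lifted determinants is a regular function on
it. By (\ref{sat}), this function descends to a neighbourhood of $[F]$
in $M(X)$. Thus $\theta_\delta/\theta_{\delta'}$ is a pullback along
$\nu$, which proves the claim.
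\end{pf}

Theorems~\ref{main} and~\ref{theta} together are the theorem stated in
the introduction.

\end{document}
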